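\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title[Nonnegative Pfaffians which do not count matchings]{Nonnegative Pfaffians \\ which do not count matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The matching numbers of a planar graph with boundary are nonnegative and satisfy the condensation identities. For bipartite graphs, Postnikov showed that there are no other constraints. We prove that this converse fails for general planar graphs, even for strictly positive data, even in the limit, and even with a free boundary. The proofs apply condensation to the graph and to its branched triple covers.
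\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $G$ be a finite graph with nonnegative edge weights, whose vertex set consists of \dfn{terminals} $[n]=\{1,\dots,n\}$ and a set $V$ of \dfn{interior vertices}. For $S\subseteq[n]$, let $\M_G(S)$ be the total weight of the perfect matchings of the subgraph induced on $V\cup S$. We always assume $\M_G(\varnothing)>0$. We call $G$ \dfn{planar} if it is drawn in a disk with the terminals on the boundary in counterclockwise order. For planar $G$ and $u<v<w<s$, \dfn{Kuo condensation}~\cite{Kuo04,Kuo06} is the identity
\[\M_G(\varnothing)\M_G(uvws)+\M_G(uw)\M_G(vs)=\M_G(uv)\M_G(ws)+\M_G(us)\M_G(vw).\]
It belongs to a family of quadratic identities which together say that
\begin{equation}\label{eq:pf}
\M_G(S)=\M_G(\varnothing)\,\Pf A(G)_S\qquad\text{for all $S\subseteq[n]$.}
\end{equation}
Here the \dfn{matching matrix} $A(G)$ is the skew-symmetric matrix with entries $\M_G(ij)/\M_G(\varnothing)$ for $i<j$, and $A(G)_S$ is its principal submatrix on $S$. In particular $A(G)$ is \dfn{Pfaffian-nonnegative}: all of its principal Pfaffians are nonnegative.

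In this paper we study the converse. For bipartite graphs the condensation identities become the Pl\"ucker relations, and a fundamental theorem of Postnikov~\cite{Postnikov} says that every nonnegative solution of these relations comes from a planar graph. Speyer~\cite{Speyer} derives the bipartite and the nonbipartite identities side by side, which invites the following question: \emph{is every Pfaffian-nonnegative matrix the matching matrix of a planar graph?} The analogous question has a positive answer for each of the classical planar models reviewed in Section~\ref{sec:background}. To our knowledge it has remained open for general planar matchings.

We show that the answer is no.

\begin{thm}\label{thm:main}
For every $n\geq 8$ there is an $n\times n$ Pfaffian-nonnegative matrix which is not the matching matrix of a planar graph. For every $n\geq 25$ there is a nonempty open set of skew-symmetric $n\times n$ matrices, all of whose principal Pfaffians of even order are strictly positive, which contains no matching matrix of a planar graph.
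\end{thm}

The examples are explicit. For $b\geq0$, let $A_n(b)$ be the skew-symmetric matrix whose $(i,j)$ entry, for $i<j$, is $1$ if $i$ and $j$ are at distance $1$ in $\mathbb Z/n$, is $b$ if they are at distance $2$, and is $0$ otherwise. We determine exactly when this matrix counts matchings.

\begin{thm}\label{thm:band}
Let $n\geq 8$.
\begin{enumerate}
\item[(a)] If $0\leq b\leq 1/2$, then $A_n(b)$ is the matching matrix of a planar graph.
\item[(b)] If $1/2<b\leq 1/(2\cos(\pi/n))$, then $A_n(b)$ is still Pfaffian-nonnegative.
\item[(c)] If $b>1/2$, then no graph $G$, planar or not, satisfies $\M_G(S)=\M_G(\varnothing)\Pf A_n(b)_S$ for all $|S|\leq4$.
\end{enumerate}
\end{thm}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \i in {1,...,8}{
 \draw[dashed] ({45*\i}:2.7)--({45*\i+45}:2.7);
 \draw ({45*\i}:2.7)--({45*\i+22.5}:1.8)--({45*\i+45}:2.7);
 \draw ({45*\i+22.5}:1.8)--({45*\i+22.5}:1);
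 \draw[line width=2pt] ({45*\i+22.5}:1)--({45*\i+67.5}:1);
 \fill ({45*\i+22.5}:1) circle (2.5pt);
 \fill ({45*\i+22.5}:1.8) circle (2.5pt);
}
\foreach \i in {1,...,8}{
 \filldraw[fill=white] ({45*\i}:2.7) circle (3pt);
 \node at ({45*\i}:3.1) {$\i$};
}
\end{tikzpicture}
\caption{A graph with matching matrix $A_8(b)$ for $b\leq1/2$. Bold edges have weight $b$, dashed edges have weight $1-2b$, and the others have weight $1$.}\label{fig:ring}
\end{figure}

Figure~\ref{fig:ring} shows the graph in part (a). The proof of part (c) depends on the zero entries of $A_n(b)$, so it leaves open the possibility that ever larger graphs approximate this matrix. Our last result rules that out.

\begin{thm}\label{thm:stable}
Let $n\geq25$ and $b=1/(2\cos\frac{\pi}{n+1})$. Then $A_n(b)$ is not a limit of matching matrices of planar graphs.
\end{thm}

Theorem~\ref{thm:main} follows from these two theorems by a small perturbation.

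Our approach takes its cue from Hopkins and Lai~\cite{HopkinsLai}. They count shifted plane partitions by applying Ciucu's free boundary form~\cite{Ciucu} of the four-term condensation identity to a family of regions larger than the one they need. We use the same identity, and we also enlarge the family of graphs, but our aim is to find an obstruction.

Condensation is proved by superimposing two matchings and switching along a path. For Theorem~\ref{thm:band} we run this argument backwards: the identity determines how the paths must connect the terminals. Tutte's theorem then shows that two kinds of connection exclude each other, which forces $b^2\leq1/4$.

For Theorem~\ref{thm:stable} we enlarge the family by passing to triple covers of $G$ branched over a variable point. These covers have nonnegative matching numbers, which again satisfy condensation. We use this to show that each cover singles out a short arc of terminals. The arc makes a full turn when the branch point travels around the boundary, and this is impossible because the branch point can move throughout the disk. The device of following a Kasteleyn matrix around a marked face is familiar from the work of Kenyon~\cite{Kenyon}.

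The two thresholds in Theorem~\ref{thm:band} have a counterpart in the theory of the Lov\'asz local lemma. The number $1/(4\cos^2(\pi/2k))$ is Shearer's bound~\cite{Shearer} for a $k$-cycle. Kolipaka and Szegedy~\cite{KS} found that this bound need not be attained by events determined by independent variables, and He et al.~\cite{HLLWX} showed that there is such a gap for all cycles of length at least four. The last step in the proof of Theorem~\ref{thm:band}(c) is an instance of that phenomenon.

Section~\ref{sec:background} places the question among the known inverse problems for planar graphs, and Section~\ref{sec:proof} contains the proofs.

\begin{remark}
A free boundary does not help. Suppose that some nonterminal vertices on the boundary arc between $n$ and $1$ are allowed to stay unmatched, as in~\cite{Ciucu,HopkinsLai}. For even $|S|$, the number of unmatched free vertices has a fixed parity. Now a triangle with a leg at each vertex can be matched in exactly one way for each odd set of legs, and in no way for an even set. By chaining such triangles, and subdividing or deleting legs as needed, we get a planar gadget which accepts each set of legs of a prescribed parity exactly once. Attaching it to the free vertices gives an ordinary planar graph with the same matching numbers for even $|S|$. So Theorem~\ref{thm:main} also holds for graphs with a free boundary.
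\end{remark}

\section{Background on inverse problems for planar graphs}\label{sec:background}

This section gives context only; the proofs do not depend on it.

\subsection{Constraints on matching numbers}

Formula~\eqref{eq:pf} goes back in essence to Kasteleyn~\cite{Kasteleyn}. Proofs in the present generality can be found in~\cite{Kuo06,CaiGorenstein,GJL,Speyer}. In Valiant's theory of holographic algorithms~\cite{Valiant}, the function $\M_G$ is, up to complementing $S$, the \dfn{signature} of a \dfn{matchgate}, and the condensation identities are called the matchgate identities. If weights of either sign are allowed, these identities characterize planar signatures; see Cai and Gorenstein~\cite{CaiGorenstein}. The construction removes crossings by means of a gadget with an edge of weight $-1$. Theorem~\ref{thm:main} says that negative weights cannot always be avoided, even when the signature is positive.

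For graphs which need not be planar, path switching gives quadratic inequalities in place of identities. McQuillan~\cite{McQuillan} developed these under the name \dfn{windability}. Cai and Liu~\cite{CaiLiu} showed that such inequalities characterize the signatures of nonnegatively weighted graphs with four terminals. This is the closest earlier work that we know on realizing a nonbipartite signature with nonnegative weights.

\subsection{Models with a converse theorem}

Table~\ref{table} lists the planar models for which the converse is known. In the four models with nonnegative weights, the boundary data satisfy a positivity condition on minors, and all data satisfying it are realized (for the Ising model, up to taking limits).

\begin{table}
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Planar model & Condition on the boundary data & Sufficient? \\ \hline
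Paths in acyclic networks & minors $\geq0$ & yes~\cite{Brenti} \\
Electrical networks & circular minors $\geq0$ & yes~\cite{CGV,CIM} \\
Bipartite matchings & Pl\"ucker coordinates $\geq0$ & yes~\cite{Postnikov,Lam} \\
Ising model & orthogonal, Pl\"ucker coordinates $\geq0$ & yes~\cite{GP} \\
Matchings, signed weights & condensation identities & yes~\cite{CaiGorenstein} \\
Matchings & principal Pfaffians $\geq0$ & no (Theorem~\ref{thm:main})
\end{tabular}
\medskip
\caption{Converse theorems for planar graphs with boundary.}\label{table}
\end{table}

These four models can all be encoded by planar matchings, so one might expect a common generalization. The usual proofs strip off one boundary edge at a time while preserving positivity, until a trivial graph remains. By Theorem~\ref{thm:stable}, no such procedure can work for all Pfaffian-nonnegative matrices, even if it is allowed infinitely many steps.

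\section{Proof of the main results}\label{sec:proof}

We first fix notation and state the results that we quote. We identify a function $p$ on the subsets of $[N]$ with the element $\sum_S p(S)e_S$ of the exterior algebra of $\mathbb R^N$, and we write $p(S,x,y)$ for $p(S\cup\{x,y\})$. A skew-symmetric matrix $C$ is identified with the form $\sum_{x<y}C_{xy}\,e_x\wedge e_y$, so that $(\exp C)(S)=\Pf C_S$. Recall that $\Pf C_S$ is a sum over pairings of $S$ by chords of a circle, with a factor $C_{xy}$ for each chord $x<y$ and a factor $-1$ for each crossing.

\begin{lemma}[Condensation identities; see~\cite{Wenzel}]\label{lem:wick}
Let $p=\exp C$, and let $X,Y$ be sets of odd size with $X\triangle Y=\{z_1<\dots<z_m\}$. Then
\begin{equation}\label{eq:wick}
\sum_{k=1}^m(-1)^k\,p(X\triangle\{z_k\})\,p(Y\triangle\{z_k\})=0.
\end{equation}
\end{lemma}

These identities persist under scaling and limits. If $p$ satisfies them and $p\geq0$, then the case $X=\{u\}$, $Y=\{v,w,s\}$ gives
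\begin{equation}\label{eq:ineq}
p(u,w)\,p(v,s)\leq p(u,v)\,p(w,s)+p(u,s)\,p(v,w)\qquad(u<v<w<s).
\end{equation}
We also use the minor summation formula~\cite{IW}: for any matrix $g$ with $N$ columns,
\begin{equation}\label{eq:msf}
\Pf(gCg^{\mathsf T})_S=\sum_{|T|=|S|}\det(g_{S,T})\,\Pf C_T.
\end{equation}

\begin{lemma}[Tutte~\cite{Tutte}]\label{lem:tutte}
If a graph with an even number of vertices has no perfect matching, then it has a set $U$ of vertices whose deletion leaves at least $|U|+2$ components of odd size.
\end{lemma}

\begin{lemma}[Gantmacher--Krein~\cite{GK}; see also~\cite{Karp}]\label{lem:GK}
If an $m$-dimensional subspace of $\mathbb R^N$ has nonnegative Pl\"ucker coordinates, then every vector which is orthogonal to it and has no zero entry changes sign at least $m$ times.
\end{lemma}

An orientation of a plane graph is \dfn{Kasteleyn} if, for every cycle, the number of its clockwise edges plus the number of vertices strictly inside it is odd. The \dfn{signed adjacency matrix} $K$ has $K_{uv}=-K_{vu}$ equal to the weight of the edge $u\to v$.

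\begin{lemma}[Kasteleyn~\cite{Kasteleyn}]\label{lem:kast}
An orientation of a $2$-connected plane graph is Kasteleyn if every bounded face has an odd number of clockwise edges, and any orientation of a spanning tree extends to such an orientation. For a Kasteleyn orientation, all perfect matchings contribute to $\Pf K$ with the same sign.
\end{lemma}

\subsection{The matrices $A_n(b)$}

\begin{proof}[Proof of Theorem~\ref{thm:band}(a)]
Take interior vertices $u_i,v_i$ for $i\in\mathbb Z/n$. Join $v_i$ to $u_i$ and to the terminals $i$ and $i+1$ by edges of weight $1$. Join $u_{i-1}$ to $u_i$ with weight $b$, and $i$ to $i+1$ with weight $1-2b$. This is the graph of Figure~\ref{fig:ring}, and $\M_G(\varnothing)=1$.

A matching covering exactly two terminals uses either an edge between them or exactly one edge $u_{i-1}u_i$. In the second case $v_{i-1}$ and $v_i$ are matched to one of the pairs $\{i-1,i\}$, $\{i-1,i+1\}$, $\{i,i+1\}$. So terminals at distance $1$ get weight $(1-2b)+2b=1$, terminals at distance $2$ get weight $b$, and all others get weight $0$.
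\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}(b)]
Write $b=1/(2\cos\psi)$ with $0<\psi\leq\pi/n$. In a pairing of $S$ by chords of length at most $2$, the only possible crossing is between chords $\{i-1,i+1\}$ and $\{i,i+2\}$, and these two cross nothing else. So $\Pf A_n(b)_S$ is the total weight of the ways to cover $S$ by disjoint blocks of three kinds:
\begin{itemize}
\item two consecutive points, with weight $1$;
\item four consecutive points, with weight $-b^2$;
\item a pair $\{i-1,i+1\}$ with $i\notin S$, with weight $b$.
\end{itemize}
Let $F_r$ be the total weight of the coverings of a path of $2r$ points by blocks of the first two kinds. Then $F_0=F_1=1$ and $F_r=F_{r-1}-b^2F_{r-2}$, whence
\begin{equation}\label{eq:F}
F_r=b^r\,\frac{\sin(r+1)\psi}{\sin\psi}.
\end{equation}

Suppose $S\neq[n]$, and fix the blocks of the third kind. The rest of $S$ splits into runs of fewer than $n$ consecutive points. An odd run contributes $0$, and a run of length $2r$ contributes $F_r>0$. If instead $S=[n]$ and $n=2k$, the Pfaffian is $2(F_k-b^2F_{k-2})=4b^k\cos k\psi\geq0$.
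\end{proof}

The same computation shows that
\begin{equation}\label{eq:intervals}
\Pf A_n(b)_{[2r]}>0\qquad\text{for all $2r\leq n$, if $0<\psi<\pi/n$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:band}(c)]
Suppose that $G$ is such a graph. Discard its edges of weight $0$, and let $\cM(S)$ be the set of perfect matchings of the subgraph induced on $V\cup S$. Divide the weights of all matchings by $\M_G(\varnothing)$. Then each $\cM_i=\cM(\{i,i+1\})$ is a probability space, and $\cM(\{i,j\})$ is empty when $i$ and $j$ are at distance at least $3$.

We begin with four consecutive terminals, which we may call $1,2,3,4$. If $N\in\cM(S)$ and $N'\in\cM([4]\setminus S)$, then $N\triangle N'$ consists of cycles and of two paths which pair up these terminals. Let $W(S;\pi)$ be the total weight of the pairs $(N,N')$ with pairing $\pi$. Switching $N$ and $N'$ along one path shows that $W(S;\pi)=W(S\triangle P;\pi)$ for each block $P$ of $\pi$. Since $\cM(\{1,4\})$ is empty, it follows that
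\[W(\varnothing;14|23)=W(13;12|34)=W(12;13|24)=0.\]
Put
\begin{gather*}
W_1=W(\varnothing;12|34)=W(12;12|34),\qquad W_2=W(\varnothing;13|24)=W(13;13|24),\\
W_3=W(12;14|23)=W(13;14|23).
\end{gather*}
Summing over $\pi$ for $S=\varnothing$, $\{1,2\}$ and $\{1,3\}$ gives
\[W_1+W_2=1-b^2,\qquad W_1+W_3=1,\qquad W_2+W_3=b^2.\]
Hence $W_3=b^2$.

Call $N\in\cM_i$ and $N'\in\cM_{i+2}$ \dfn{linked} if both paths of $N\triangle N'$ run from $\{i,i+1\}$ to $\{i+2,i+3\}$. We have shown that independent random $N$ and $N'$ are linked with probability $b^2$. Let $\mathcal L_i$ and $\mathcal R_i$ be the sets of matchings in $\cM_i$ which are linked to some member of $\cM_{i-2}$ and of $\cM_{i+2}$, respectively. If $\lambda_i$ and $\rho_i$ are their probabilities, then
\begin{equation}\label{eq:rholambda}
b^2\leq\rho_i\lambda_{i+2}.
\end{equation}

We claim that $\mathcal L_i$ and $\mathcal R_i$ are disjoint. By symmetry take $i=3$. Form a graph $G'$ from $G$ by merging $1,2$ into one vertex $\ell$, merging $5,6$ into one vertex $r$, and deleting the other terminals. Because $n\geq8$, each of $1,2$ is at distance at least $3$ from each of $5,6$. So $G'$ has no perfect matching. Choose $U$ as in Lemma~\ref{lem:tutte}.

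The subgraph on $V$ does have a perfect matching. Under it, each odd component of $G'-U$ which contains neither $\ell$ nor $r$ has a vertex matched into $U\cap V$. So there are at most $|U\cap V|$ such components. It follows that $U\subseteq V$, that $\ell$ and $r$ lie in different components, and that there are exactly $|U|$ further odd components $D_1,\dots,D_{|U|}$. Let $C_L\supseteq\{1,2\}$ and $C_R\supseteq\{5,6\}$ be the vertex sets in $G$ of the components of $\ell$ and $r$. In the subgraph on $V\cup[6]$, every edge leaving $C_L$, $C_R$ or some $D_j$ ends in $U\cup\{3,4\}$.

A matching $N'\in\cM_1$ must use all of $U$ to serve the odd sets $D_j$. So no edge of $N'$ leaves $C_L$. If $N\in\cM_3$ is linked to $N'$, then the two disjoint paths from $\{1,2\}$ to $\{3,4\}$ must leave $C_L$ by edges of $N$. Thus every $N\in\mathcal L_3$ has two edges leaving $C_L$. Likewise every $N\in\mathcal R_3$ has two edges leaving $C_R$. Moreover $N$ has an edge leaving each $D_j$. A matching in $\mathcal L_3\cap\mathcal R_3$ would therefore have $|U|+4$ edges ending in the $|U|+2$ vertices of $U\cup\{3,4\}$. This proves the claim.

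Hence $\lambda_i+\rho_i\leq1$ for every $i$. Multiplying~\eqref{eq:rholambda} over $i\in\mathbb Z/n$ gives $b^{2n}\leq\prod_i\lambda_i\rho_i\leq4^{-n}$, so $b\leq1/2$.
\end{proof}

\subsection{Lifts}

For the rest of the paper, $n\geq25$, $\psi=\pi/(n+1)$ and $b=1/(2\cos\psi)$. Put $A=A_n(b)$ and $B=A_{3n}(b)$. We read points of $[3n]$ modulo $3n$, write $\bar x$ for the residue of $x$ modulo $n$, and measure all distances cyclically. The \dfn{fiber} over $i\in[n]$ is $\{i,i+n,i+2n\}$. It cuts the circle into three \dfn{sectors}.

Let $E$ be the $3n\times n$ matrix with blocks $I,-I,I$. A \dfn{lift} of a skew-symmetric $n\times n$ matrix $A'$ is a skew-symmetric $3n\times3n$ matrix $\widetilde A$ such that $\widetilde AE=EA'$ and $\exp\widetilde A$ is invariant under translating sets by $n$. It suffices to check this invariance on two-element sets. Inspection of the entries shows that $B$ is a lift of $A$. But $B$ is not Pfaffian-nonnegative: by~\eqref{eq:F}, if $J$ consists of $2n+2$ cyclically consecutive points, then
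\begin{equation}\label{eq:negative}
\Pf B_J=F_{n+1}=-b^{n+1}<0.
\end{equation}

A \dfn{limit lift} is a nonzero function of the form $p=\lim_m c_m\exp\widetilde A_m$, where $c_m>0$, the matrix $\widetilde A_m$ is a Pfaffian-nonnegative lift of $A_m$, and $A_m\to A$. Note that $p(\varnothing)$ may vanish. For any function $p$ on the subsets of $[3n]$, define
\[\ell_i(p)=\sum_{\delta=-2}^{2}p(i,\,i+n+\delta),\qquad \Theta(p)=\sum_{i=1}^n e^{2\pi\sqrt{-1}\,i/n}\,\ell_i(p).\]

\begin{prop}\label{prop:theta}
If $p$ is a limit lift, then $\Theta(p)\neq0$.
\end{prop}

\begin{proof}
We will show that some $\ell_i(p)$ is positive, and that all such $i$ lie close together. We compare $p$ with $\exp B$ by setting
\[q=\exp(-B)\wedge p=\lim_m c_m\exp(\widetilde A_m-B).\]
Both $p$ and $q$ satisfy~\eqref{eq:wick}, and $p$ satisfies~\eqref{eq:ineq}. Call a set \dfn{sparse} if its points are pairwise at distance at least $3$. For sparse $S$ we have $q(S)=p(S)\geq0$. Put $\sigma_i=p(i,i+n)=q(i,i+n)$.

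Contracting $\exp C$ with a vector $\epsilon$ gives $\pm(C\epsilon)\wedge\exp C$. Since $(\widetilde A_m-B)E=E(A_m-A)\to0$, the contraction of $q$ with each column $\epsilon$ of $E$ vanishes. That is,
\begin{equation}\label{eq:contract}
\sum_{x\notin T}(-1)^{|T\cap[x]|}\,\epsilon_x\,q(T,x)=0\qquad\text{for every set $T$.}
\end{equation}
Let $x_0<x_1<x_2$ be a fiber, and let $S$ be disjoint from it, with $s_1$ points between $x_0$ and $x_1$ and $s_2$ points between $x_1$ and $x_2$. Taking $T$ to be $S$ together with zero, one or two points of the fiber, we get
\begin{gather}
q(S,x_0)-(-1)^{s_1}q(S,x_1)+(-1)^{s_1+s_2}q(S,x_2)=0,\label{eq:R1}\\
q(S,x_0,x_1)=(-1)^{s_2}q(S,x_0,x_2),\qquad q(S,x_0,x_2)=(-1)^{s_1}q(S,x_1,x_2),\label{eq:R2}\\
q(S,x_0,x_1,x_2)=0.\label{eq:R3}
\end{gather}

\smallskip\noindent
\emph{Step 1. Let $k\in[n]$, and let $x,y\notin\{k,k+n\}$ be distinct. If one of the three residues $k,\bar x,\bar y$ is at distance at least $3$ from both of the others, then $q(k,k+n,x,y)=0$.}

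By~\eqref{eq:R3} we may assume $\bar x,\bar y\neq k$. Suppose first that $\bar x$ is the distant residue; the case of $\bar y$ is the same. Each sector of the fiber over $\bar x$ contains one point over $k$. Let $k',k''$ be the points over $k$ in the two sectors not containing $y$. By~\eqref{eq:R2} it suffices to show that $q(S,x)=0$ for $S=\{k',k'',y\}$. This set has one point in each sector, so all three signs in~\eqref{eq:R1} are positive. The three sets in~\eqref{eq:R1} are sparse, so all three terms vanish.

Now suppose that $k$ is the distant residue, and consider the sectors of its fiber. If $x$ and $y$ lie in different sectors, apply~\eqref{eq:R2} with $S=\{x,y\}$. All three sets are sparse and at least one of the signs is negative, so all three values vanish. If $x$ and $y$ lie in the same sector, then~\eqref{eq:R1} for the fiber of $y$ expresses $q(k,k+n,x,y)$ in terms of two values of the kind just treated.

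\smallskip\noindent
\emph{Step 2. If $\sigma_j>0$ and $\sigma_k>0$, then $j$ and $k$ are at distance at most $6$.}

Suppose that their distance is at least $7$, and put $P_j=\{j,j+n\}$ and $P_k=\{k,k+n\}$. We first show that
\begin{equation}\label{eq:flat}
q(P_k,x,y)=0\qquad\text{for all distinct $x,y\notin P_k$.}
\end{equation}
By Step 1 we may assume that $\bar x$ and $\bar y$ are within distance $4$ of $k$. Then $j$ is at distance at least $3$ from each of $k,\bar x,\bar y$. Apply~\eqref{eq:wick} to $q$ with $X=P_k\cup\{x\}$ and $Y=P_j\cup\{y\}$. The term indexed by $y$ is $\pm q(P_k,x,y)\sigma_j$. Each of the other five terms has a factor $q(P_j,x,y)$, or $q(P_j,y,z)$ with $z\in P_k$, or $q(P_k,x,z)$ with $z\in P_j$. These all vanish by Step 1, which proves~\eqref{eq:flat}.

Next we show that $q(S)=0$ whenever $|S|\geq4$. Otherwise take a counterexample with $|S\triangle P_k|$ minimal, and pick $x\in S\setminus P_k$. Apply~\eqref{eq:wick} with $X=S\setminus\{x\}$ and $Y=P_k\cup\{x\}$. The term indexed by $x$ is $\pm q(S)\sigma_k$. The terms indexed by the other points of $S\setminus P_k$ vanish by~\eqref{eq:flat}, and those indexed by $P_k\setminus S$ vanish by minimality. This is a contradiction. So $p=\exp(B)\wedge q$, where $q$ has degree at most $2$.

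Say $j<k$. Inequality~\eqref{eq:ineq} for $j<k<j+n<k+n$ shows that $p(j,k)>0$ or $p(k,j+n)>0$. So there are points $x,y$, at a distance between $7$ and $n-7$, with $p(x,y)>0$. The longer arc between them has at least $2n+6$ points. Choose in it $2n+2$ consecutive points $J$ at distance at least $3$ from both $x$ and $y$. The matrix $B$ joins $x$ and $y$ to no point of $J\cup\{x,y\}$. Hence
\[p(J,x,y)=q(x,y)\Pf B_J=p(x,y)\Pf B_J,\]
which is negative by~\eqref{eq:negative}. This contradicts $p\geq0$.

\smallskip\noindent
\emph{Step 3. If $\bar x$ and $\bar y$ are at distance at least $3$ and $p(x,y)>0$, then $\sigma_{\bar x}\sigma_{\bar y}>0$.}

Let the two residues be $i<j$. Put $\alpha=p(i,j)$, $\beta=p(j,i+n)$ and $\gamma=p(j,i+2n)$. By translation invariance, $p(x,y)$ is one of these three numbers. Equation~\eqref{eq:R1} with $S=\{j\}$ gives $\gamma=\alpha+\beta$. Inequality~\eqref{eq:ineq} for $i<j<j+n<i+2n$ reads $\gamma^2\leq\alpha\beta+\sigma_i\sigma_j$. Therefore $\sigma_i\sigma_j\geq\alpha^2+\alpha\beta+\beta^2>0$.

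\smallskip\noindent
\emph{Step 4. If $\ell_i(p)>0$ and $\ell_j(p)>0$, then $i$ and $j$ are at distance at most $8$.}

Suppose that $i<j$ are at distance at least $9$, and that $p(i,i+n+\delta)$ and $p(j,j+n+\delta')$ are positive, with $|\delta|,|\delta'|\leq2$. These two chords cross. By~\eqref{eq:ineq}, either $p(i,j)>0$ or $p(j,i+n+\delta)>0$. In both cases the two residues involved are at distance at least $7$, contrary to Steps 2 and 3.

\smallskip\noindent
\emph{Step 5. Some $\ell_i(p)$ is positive.}

Suppose not. Then every $\sigma_i$ vanishes. Let $x,y$ be at distance at least $3$. If $\bar x,\bar y$ are also at distance at least $3$, then $p(x,y)=0$ by Step 3. Otherwise $p(x,y)$ is, after a translation, a summand of some $\ell_i(p)$, and again vanishes. So $q(x,y)=0$ for all sparse pairs. By~\eqref{eq:R1} with $S=\{y\}$, the same holds for the remaining pairs.

If $q(\varnothing)\neq0$, then~\eqref{eq:wick} now forces $q$ to be a scalar. So $p$ is a positive multiple of $\exp B$, contrary to~\eqref{eq:negative}.

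If $q(\varnothing)=0$, then the lowest nonzero homogeneous part of $q$ has degree $m\geq4$. It equals the lowest part of $p$, so it is nonnegative. For $|X|=m-1$ and $|Y|=m+1$, the identities~\eqref{eq:wick} reduce to the Pl\"ucker relations for this part. It is therefore the Pl\"ucker vector of an $m$-dimensional subspace. By~\eqref{eq:contract}, this subspace is orthogonal to the sum of the columns of $E$. That vector has no zero entry and only two sign changes, contrary to Lemma~\ref{lem:GK}.

\smallskip
By Steps 4 and 5, $\Theta(p)$ is a nonempty positive combination of unit vectors, any two of which make an angle at most $16\pi/n<2\pi/3$. Such vectors lie in an open half-plane, so $\Theta(p)\neq0$.
\end{proof}

\subsection{Lifts from branched covers}

We now show that a planar graph supplies a whole disk of nonnegative lifts. The following variant of Kasteleyn's theorem lets the branch point pass through a vertex.

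\begin{lemma}\label{lem:sign}
Let $H$ be a simple plane graph with an even number of vertices and a Kasteleyn orientation. Let $z$ be a vertex, with edges $f_1,\dots,f_m$ in counterclockwise order, and let $c_1,\dots,c_m\in\mathbb R^3$ be row vectors. Form a skew-symmetric matrix $K^c$ from the signed adjacency matrix $K$ by replacing the index $z$ with three indices, and the entry $K_{uz}$ of each edge $f_k=uz$ with the row $K_{uz}c_k$. Then there is a sign, independent of the weights and of the $c_k$, such that
\[\Pf K^c=\pm\sum_N\operatorname{wt}(N)\det(c_{k_1},c_{k_2},c_{k_3}).\]
Here $N$ ranges over the edge sets which cover each vertex other than $z$ once and contain exactly three edges $f_{k_1},f_{k_2},f_{k_3}$ at $z$, with $k_1<k_2<k_3$.
\end{lemma}

\begin{proof}
Detach the edges from $z$, so that $f_k$ ends at a new vertex $z_k$. Order the other vertices first, followed by $z_1,\dots,z_m$. For $Z\subseteq[m]$ of odd size, a \dfn{$Z$-matching} is a matching which covers the other vertices and exactly the $z_k$ with $k\in Z$. It has a sign in the corresponding principal Pfaffian. By~\eqref{eq:msf}, it is enough to show that this sign depends only on $|Z|$. We can pass from a $Z$-matching to a $Z'$-matching by switching the components of their symmetric difference one at a time, so we examine a single switch.

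An alternating cycle encloses an even number of vertices of $H$. Indeed, the enclosed vertices are matched to each other, except for $z$ and its $|Z|$ partners if $z$ is enclosed. So the cycle has an odd number of clockwise edges, and switching it preserves the sign.

Now consider a path from $z_k$ to $z_l$, with $k<l$, whose switching changes $Z$ to $Z'$. Let $a$ be the number of elements of $Z\cap Z'$ between $k$ and $l$. Let $\nu$ be the number of edges of the path which are oriented against the direction from $z_k$ to $z_l$. In $H$ the path closes up to a cycle $C$ through $z$. The number of vertices inside $C$ has the same parity as the number of edges $f_h$ inside $C$ with $h\in Z\cap Z'$.

If the path traverses $C$ counterclockwise, there are $a$ such edges, so $\nu\equiv a+1\pmod 2$. Otherwise there are $|Z\cap Z'|-a$ of them, so $|C|-\nu\equiv|Z\cap Z'|-a+1$. Since $|C|\equiv|Z\cap Z'|$, we again get $\nu\equiv a+1$.

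If the path has even length, then $|Z|=|Z'|$. Moving $z_l$ to the position of $z_k$ costs $(-1)^a$, and shifting the pairs along the path is an odd permutation. So the ratio of the two signs is $-(-1)^{a+\nu}=1$. If the path has odd length, then $|Z|$ changes by $2$. Inserting the pair $z_k,z_l$ in the order costs $(-1)^a$, and the new pairs along the path arise by an even permutation. So the ratio is $(-1)^{a+\nu}=-1$. Thus the sign depends only on $|Z|$.
\end{proof}

Let $G$ be a planar graph. We put it in a normal form without changing $\M_G$. Merge parallel edges. Turn each terminal into an interior vertex $i''$, and attach to it a path $i'',i',i$ with edges of weight $1$, ending at a new terminal $i$. Add cycles of weight $0$ through $1,\dots,n$ and through $1',\dots,n'$. Finally, add edges of weight $0$ inside the second cycle until the graph is $2$-connected. The faces along the boundary are now the quadrilaterals $Q_i$ with vertices $i,i+1,(i+1)',i'$.

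By Lemma~\ref{lem:kast} there is a Kasteleyn orientation with $i\to i+1$ for $1\leq i<n$. Since $|V|$ is even, the last boundary edge is oriented $1\to n$. Let $K$ be the signed adjacency matrix, and let $K/V$ be the Schur complement of its block $K_V$. Thus $\Pf K_{V\cup S}=\Pf K_V\cdot\Pf(K/V)_S$.

For $S=\{s_1<\dots<s_{2r}\}$, form a graph $G_S$ by deleting the boundary edges and the terminals outside $S$, and adding \dfn{auxiliary edges} $s_1\to s_2$, $s_3\to s_4,\dots$ along the boundary. Each auxiliary edge replaces a path of counterclockwise edges, and no terminal is enclosed by a cycle. So the orientation of $G_S$ is Kasteleyn. Fix a perfect matching $N_0$ of $V$ of positive weight. Together with the auxiliary edges it forms a perfect matching of $G_S$, whose sign is that of $N_0$ in $\Pf K_V$. Giving the auxiliary edges weight $0$, we conclude from Lemma~\ref{lem:kast} that $\Pf(K/V)_S=\M_G(S)/\M_G(\varnothing)$. This proves~\eqref{eq:pf}, and shows that $K/V=A(G)$.

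A \dfn{flux} is a probability vector $t$ on the bounded faces of $G$. It is \dfn{admissible} if all faces in its support contain a common interior vertex. For real $\theta$, let $R(\theta)$ be the rotation of $\mathbb R^3$ through the angle $2\pi\theta/3$ about $(1,1,1)$, acting on row vectors. We choose its direction so that $R(1)$ permutes the standard basis by $\delta_a\mapsto\delta_{a+1}$, for $a\in\mathbb Z/3$. We identify $(i,a)\in[n]\times\{0,1,2\}$ with $i+an\in[3n]$, and let $D$ be the block diagonal matrix with blocks $I,-I,I$.

\begin{prop}\label{prop:cover}
To each admissible flux $t$ one can assign a Pfaffian-nonnegative lift $\widetilde A(t)$ of $A(G)$, depending continuously on $t$. If $t$ is supported on $\{Q_{k-1},Q_k\}$ for some $k\in\mathbb Z/n$, then
\begin{equation}\label{eq:boundary}
\bigl(D\widetilde A(t)D\bigr)_{(i,a),(j,a')}=A(G)_{ij}\,R(\tau_i-\tau_j)_{a,a'},\qquad \tau_i=t(Q_1)+\dots+t(Q_{i-1}).
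\end{equation}
\end{prop}

\begin{proof}
Choose an antisymmetric function $\theta$ on directed edges whose counterclockwise sum around each bounded face $F$ is $t(F)$, and with $\theta(i,i+1)=0$ for $1\leq i<n$. Then $\theta(n,1)=1$. By making $\theta$ vanish on a spanning tree, we can choose it to depend linearly on $t$, with integer coefficients. Any two choices differ by the coboundary of a function vanishing on the terminals.

Let $\widetilde K$ be the skew-symmetric matrix with $3\times3$ blocks $K_{uu'}R(\theta(u,u'))$, and put $\widetilde V=V\times\mathbb Z/3$. We will see that $\widetilde K_{\widetilde V}$ is invertible, and we define
\[\widetilde A(t)=D\,(\widetilde K/\widetilde V)\,D.\]
A different choice of $\theta$ conjugates $\widetilde K$ by rotations at interior vertices, which does not affect this matrix. Continuity follows from the linear choice of $\theta$.

The matrix $\widetilde K$ acts as $K$ on vectors which do not depend on $a$. The same then holds for the Schur complements, which gives $\widetilde A(t)E=EA(G)$. Also $\widetilde K$ commutes with the shift $a\mapsto a+1$. After conjugation by $D$, this says that the entry of $\widetilde A(t)$ above the diagonal indexed by a pair $\{x,y\}$ is invariant under translation by $n$. So $\widetilde A(t)$ is a lift. If $t$ is supported on the faces $Q_i$, we may take $\theta(i,i')=\tau_i$ and $\theta=0$ on edges between interior vertices. This gives~\eqref{eq:boundary}.

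It remains to prove invertibility and nonnegativity. Let $t$ be supported on the faces around an interior vertex $v$. Let $u_1,\dots,u_d$ be the neighbors of $v$ in counterclockwise order, and let $F_k$ be the face between $vu_k$ and $vu_{k+1}$. Take an integer-valued $\theta^0$ for the flux concentrated on $F_d$. We obtain a valid $\theta$ for $t$ by changing it only at $v$:
\[\theta(u_k,v)=\theta^0(u_k,v)+\eta_k,\qquad \eta_k=t(F_1)+\dots+t(F_{k-1}).\]

The function $\theta^0$ defines a triple cover of $G$, in which an edge $uu'$ lifts to the edges from $(u,a)$ to $(u',a+\theta^0(u,u'))$. Identify the three copies of $v$ to a single vertex $z$. The resulting graph $H$ is the preimage of $G$ in the triple cover of the disk branched at $v$. It is a plane graph with terminals $1,\dots,3n$ in counterclockwise order, and it has an even number $3|V|-2$ of interior vertices. Its bounded faces are copies of the faces of $G$, so the lifted orientation is Kasteleyn. Reverse all edges at each of the terminals $n+1,\dots,2n$ in turn. This preserves the Kasteleyn property and accounts for the conjugation by $D$. It also orients the boundary edges as $x\to x+1$ for $1\leq x<3n$.

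Let $f_{a,k}$ be the lift of $u_kv$ which ended at $(v,a)$. The counterclockwise order of these edges around $z$ is the lexicographic order of the pairs $(a,k)$. By our choice of $\theta$, the matrix $\widetilde K$, conjugated by $D$ on the terminals, is the matrix of Lemma~\ref{lem:sign} for $H$ with
\[c_{a,k}=\delta_0R(a+\eta_k).\]
The numbers $a+\eta_k$ increase weakly within $[0,3]$. So these vectors lie in cyclic order on the circle through $\delta_0,\delta_1,\delta_2$, and all determinants in Lemma~\ref{lem:sign} are nonnegative.

For an even set $S\subseteq[3n]$, apply that lemma to the graph $H_S$, formed with auxiliary edges as above. All terms of the Pfaffian have a common sign. One term comes from the full preimage of $N_0$ together with the auxiliary edges. Its determinant is $1$, and its sign does not depend on $S$. The case $S=\varnothing$ shows that $\Pf\widetilde K_{\widetilde V}\neq0$. Giving the auxiliary edges weight $0$ and dividing by $\Pf\widetilde K_{\widetilde V}$, we get $\Pf\widetilde A(t)_S\geq0$.
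\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose that $G_1,G_2,\dots$ are planar graphs, in normal form, with $A(G_m)\to A$. Let $\widetilde A_m(t)$ be the lifts from Proposition~\ref{prop:cover}. Consider the \dfn{boundary loop} of fluxes, whose $k$th segment moves the flux linearly from $Q_{k-1}$ to $Q_k$, for $k=1,\dots,n$. Along this loop $\widetilde A_m(t)$ converges uniformly to the matrix $\widetilde A_\infty(t)$ given by~\eqref{eq:boundary} with $A$ in place of $A(G)$. So $p_t=\exp\widetilde A_\infty(t)$ is a limit lift, and $\Theta(p_t)\neq0$ by Proposition~\ref{prop:theta}.

We compute the winding number of $\Theta(p_t)$. In~\eqref{eq:boundary}, only the blocks between $i$ and $j=\overline{i+h}$ with $h\in\{1,2\}$, and their transposes, can be nonzero. Suppose that the faces $Q_i,\dots,Q_{i+h-1}$ carry no flux. Then $\tau_i-\tau_j$ is $0$ if $i+h\leq n$, and is $1$ otherwise. In either case the block joins each point $x$ over $i$ only to $x+h$, so it contributes to no $\ell_{i'}(p_t)$. Hence, on the $k$th segment, $\ell_i(p_t)$ vanishes unless $i$ is within distance $2$ of $k$. The argument of $\Theta(p_t)$ is then within $4\pi/n$ of $2\pi k/n$. So the winding number is $1$. By uniform convergence, for all large $m$ the function
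\[\Theta_m(t)=\Theta\bigl(\exp\widetilde A_m(t)\bigr)\]
also has no zero on the boundary loop and has winding number $1$.

We claim that for such $m$ the function $\Theta_m$ vanishes at some admissible flux. Suppose not. For each interior vertex $v$ of $G_m$, move the flux linearly from face to face, counterclockwise around $v$. This loop lies in a simplex of admissible fluxes, so its winding number is $0$. Now add these loops over all $v$. An edge with two interior endpoints is crossed once in each direction. The only other edges crossed are the edges $ii'$, and these crossings make up the boundary loop. So the boundary loop has winding number $0$, a contradiction.

Choose admissible $t_m$ with $\Theta_m(t_m)=0$, and scale $\exp\widetilde A_m(t_m)$ so that its values sum to $1$. These values are nonnegative, so a subsequence converges to a limit lift $p$. Since $\Theta$ is linear, $\Theta(p)=0$. This contradicts Proposition~\ref{prop:theta}.
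\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Theorem~\ref{thm:band}(b),(c) and~\eqref{eq:pf}. For the second, Theorem~\ref{thm:stable} gives an open neighborhood $\mathcal U$ of $A$ which contains no matching matrix of a planar graph. Let $g$ be a matrix with all minors positive, so close to the identity that $gAg^{\mathsf T}\in\mathcal U$. For example, take $g_{ij}=\varepsilon^{(i-j)^2}$ with $\varepsilon>0$ small. By~\eqref{eq:msf}, \eqref{eq:intervals} and Theorem~\ref{thm:band}(b), every principal Pfaffian of $gAg^{\mathsf T}$ of even order is positive. The matrices in $\mathcal U$ with this property form the required open set.
\end{proof}

\begin{remark}
We do not know whether the bound $n\geq8$ can be lowered, and we have not tried to optimize the bound $n\geq25$. Our argument for Theorem~\ref{thm:band}(c) needs $n\geq8$ in order to keep the terminals $1$ and $6$ at distance at least $3$. We also have no description of the set of all matching matrices. The proof of Theorem~\ref{thm:stable} suggests that such a description should involve the existence of nonnegative lifts.
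\end{remark}

\end{document}
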